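# Convex Peano Curves Exist in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paszkiewicz proved that every compact convex subset of the plane is filled by a curve which maps all intervals onto convex sets. We determine all subsets of Hausdorff topological vector spaces that can be filled in this way: they are the non-empty compact, metrizable, convex and locally convex ones. For a convex body in $\mathbb R^n$, $n\ge2$, the curve can have any Hölder exponent below $\frac1{2n+1}$, and no exponent above $\frac1{n+1}$ is possible. We also fill the whole of $\mathbb R^n$ by such a curve defined on a half-line.

**Classification:** 52A07, 52A20, 26A16, 54F15

# 1. Introduction

## 1.1. Main results

By the Hahn–Mazurkiewicz theorem, a non-empty Hausdorff space is a continuous image of $[0,1]$ exactly when it is compact, metrizable, connected and locally connected (see [6]). We prove the corresponding theorem with convexity in place of connectedness.

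**Definition 1.1.1.** A continuous map $f$ from an interval $J$ to a topological vector space is a *convex Peano curve filling* $f(J)$ if $f(I)$ is convex for every interval $I\subset J$. A set is *locally convex* if each of its points has a base of convex relative neighbourhoods, not necessarily open.

It suffices to check the convexity of $f(I)$ for compact $I$.

**Theorem A.** *For a non-empty subset $K$ of a real Hausdorff topological vector space, the following are equivalent:*

1) *$K$ is filled by a convex Peano curve defined on $[0,1]$;*
2) *$K$ is compact, metrizable, convex and locally convex;*
3) *$K$ is affinely homeomorphic to a compact convex subset of $\ell^2$.*

*The curve can be chosen so that the image of each non-degenerate interval has the same closed affine hull as $K$.*

**Theorem B.** *Let $K\subset\mathbb R^n$, $n\ge2$, be compact and convex, with non-empty interior.*

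a) *For every $0<\alpha<\frac1{2n+1}$, the set $K$ is filled by an $\alpha$-Hölder convex Peano curve on $[0,1]$ which maps each non-degenerate interval onto a set with non-empty interior.*

b) *If $f\colon[0,1]\to K$ is an $\alpha$-Hölder surjection and all the sets $f([0,t])$ are convex, then $\alpha\le\frac1{n+1}$.*

**Theorem C.** *Every non-empty closed convex subset of $\mathbb R^n$, including $\mathbb R^n$ itself, is filled by a convex Peano curve defined on $[0,\infty)$.*

## 1.2. Relation to earlier results

The planar question is due to Mihalik and Wieczorek. Pach and Rogers [3] and Vince and Wilson [7] constructed plane-filling curves whose initial segments have convex images. Bochi and Milet [1] obtained such images with smooth boundaries. Paszkiewicz [4] achieved convexity for all intervals, for every compact convex subset of $\mathbb R^2$. This is the strongest earlier result known to us.

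Our theorems address three problems raised in [4].

- The first is to describe the sets that can be filled, beginning with subsets of $\mathbb R^n$. Theorem A solves it completely. Local convexity cannot be omitted: the metrizable compact convex set without extreme points constructed by Roberts [5] fails 3), by the Krein–Milman theorem.
- The second is to fill the whole plane. Theorem C does this in every dimension.
- The third is the conjecture that the critical Hölder exponent in the plane is $\frac14$. No Hölder estimate is proved in [4]. Theorem B places the critical exponent in $[\frac15,\frac13]$. We do not decide whether it equals $\frac14$.

We take several ideas from [4]: passing to the limit in nested "populations" of sets, cutting in one direction at a time by sweeps back and forth, and using strict convexity to enlarge a set by small pieces. The main new tool is the priority rule of Section 3.1, which replaces the populations of souls of [4]. We also use the following result.

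**Theorem 1.2.1 (Lawson [2]).** *A compact, convex, locally convex subset of a Hausdorff topological vector space is affinely homeomorphic to a subset of a locally convex Hausdorff topological vector space.*

## 1.3. Notation

- All topological vector spaces are real and Hausdorff. The letter $H$ denotes $\mathbb R^n$ or $\ell^2$.
- $\operatorname{diam}S$ is the diameter of $S$, and $\triangle$ denotes symmetric difference.
- A *population* is a finite sequence of compact convex sets such that every union of consecutive terms is convex. Unlike [4], we allow empty terms and terms without interior.
- A *cylinder* of radius $T$ and direction $\nu$ is the closed $T$-neighbourhood of a line parallel to the unit vector $\nu$.

## 1.4. Outline of the paper

Chapter 2 reduces the existence of a curve to the existence of suitable populations, and proves that local convexity is necessary. Chapter 3 constructs the populations and proves Theorems A and C. Chapter 4 gives a more economical construction in $\mathbb R^n$ and proves Theorem B.

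# 2. A conditional construction and a necessary condition

## 2.1. Gaps and resting intervals

**Lemma 2.1.1.** *Let $Z$ be a non-empty, relatively closed subset of an interval $J$. Let $f$ be continuous on $Z$, with $f(Z\cap I)$ convex for every compact interval $I\subset J$. Then $f$ extends to a convex Peano curve on $J$ with the same image. The extension preserves any Hölder condition.*

**Proof.** If $(a,b)$ is a component of $J\setminus Z$ with $a,b\in Z$, then $\{f(a),f(b)\}$ is convex, so $f(a)=f(b)$. We can therefore extend $f$ to a map $g$ which is constant on the closure in $J$ of each component of $J\setminus Z$. If a compact interval $I$ meets $Z$, then $g(I)=f(Z\cap I)$. Otherwise $g(I)$ is a point. All the assertions follow. ∎

Taking $Z=f^{-1}(L)$, we obtain:

**Corollary 2.1.2.** *If a convex Peano curve on $J$ fills $K$, and $L$ is a closed convex set meeting $K$, then some convex Peano curve on $J$ fills $K\cap L$.*

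**Lemma 2.1.3.** *Let a convex Peano curve $f$ on $[0,1]$ fill $K$. Then $K$ is also filled by one for which the image of each non-degenerate interval has the same closed affine hull as $K$. If $f$ is $\alpha$-Hölder, $0<\alpha\le1$, the new curve can be taken $\alpha$-Hölder.*

**Proof.** We may assume that $K$ is not a point.

**Step I.** Suppose that $f([a,b])$ lies in a closed affine subspace $E\not\supset K$. We show that $f$ is constant on $[a,b]$. Enlarge $[a,b]$ to a maximal interval with image in $E$, and put $I_\eta=[a-\eta,b+\eta]\cap[0,1]$. The convex set $f(I_\eta)$ is not contained in $E$, so $f(I_\eta)\setminus E$ is dense in it. Hence $f([a,b])\subset f(I_\eta\setminus(a,b))$. Letting $\eta\to0$ gives $f([a,b])\subset\{f(a),f(b)\}$, and this convex set is a point.

**Step II.** It remains to collapse the intervals of constancy. We need a continuous non-decreasing function $v$ such that $v(s)=v(t)$ exactly when $f$ is constant on $[s,t]$. Then $f=g\circ v$, and $g$, with its domain rescaled, is the required curve.

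As a Hausdorff continuous image of $[0,1]$, the set $K$ is metrizable. Enumerate the rationals in $[0,1]$ as $(q_i)$ and take
$$v(t)=\sum_i2^{-i}\operatorname{diam}f([q_i,\max(q_i,t)]).$$

In the Hölder case take instead $v(t)=\sup\sum_i\|f(t_i)-f(t_{i-1})\|^{1/\alpha}$, over all partitions of $[0,t]$. For $s<t$, Minkowski's inequality gives $v(t)^\alpha\le v(s)^\alpha+C(t-s)^\alpha$, so $v$ is continuous. Also $\|f(t)-f(s)\|^{1/\alpha}\le v(t)-v(s)$, so $g$ is $\alpha$-Hölder. ∎

## 2.2. From populations to curves

The following is a variant of [4, Theorem 2.0.1].

**Theorem 2.2.1.** *Let $\mathcal P_0,\mathcal P_1,\dots$ be populations in $H$, all with the same union $K\ne\emptyset$. Suppose that:*

1) *$\mathcal P_{k+1}$ arises from $\mathcal P_k$ by replacing each term with a block of one or more of its subsets;*
2) *the terms of $\mathcal P_k$ have diameter at most $\delta_k$, where $\delta_k\to0$.*

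*Then a convex Peano curve on $[0,1]$ fills $K$. If all blocks have at most $M$ terms and $\delta_k\le C\Lambda^{-k}$, where $M,\Lambda>1$, the curve can be taken Hölder with exponent $\log\Lambda/\log M$.*

**Proof.** Divide $[0,1]$ into equal closed intervals, one for each term of $\mathcal P_0$. Inductively, divide the interval of each term equally among the terms of its block. Let $G_k$ be the union of the products $I_A\times A$, where $A$ is a term of $\mathcal P_k$ and $I_A$ is its interval. These compact sets decrease. Put $G=\bigcap_kG_k$.

For a compact interval $I$, write $G(I)=\{x:(t,x)\in G\text{ for some }t\in I\}$, and define $G_k(I)$ likewise. Compactness gives $G(I)=\bigcap_kG_k(I)$. Each $G_k(I)$ is a union of consecutive terms, so $G(I)$ is convex. Also $G([0,1])=K$.

Let $\lambda_k$ be the least length of an interval of level $k$. If $|I|<\lambda_k$, then $G_k(I)$ is a connected union of at most two terms, so its diameter is at most $2\delta_k$. Thus $G$ is the graph of a continuous function on a closed subset of $[0,1]$, and Lemma 2.1.1 applies. Under the additional assumptions $\lambda_k\ge\lambda_0M^{-k}$, which gives the Hölder estimate. ∎

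## 2.3. Necessity of local convexity

**Lemma 2.3.1.** *Let $A$, $B$ and $A\cup B$ be closed convex sets in a topological vector space. For every neighbourhood $U$ of $0$ there is a neighbourhood $U'$ of $0$ with*
$$\operatorname{conv}((A\cup B)\cap U')\subset\operatorname{conv}(A\cap U)\cup\operatorname{conv}(B\cap U).$$

**Proof.** Take $U'$ balanced with $U'+U'\subset U$. Consider a convex combination $x=\sum\alpha_ia_i+\sum\beta_jb_j$, where $a_i\in A\cap U'$ and $b_j\in B\cap U'$.

Suppose that $\alpha_i,\beta_j>0$. The segment $[a_i,b_j]$ is connected and lies in $(A\cup B)\cap U$. It therefore contains a point $c=ta_i+(1-t)b_j$ of $A\cap B\cap U$. Subtract $\gamma t$ from $\alpha_i$ and $\gamma(1-t)$ from $\beta_j$, and add the term $\gamma c$. This leaves $x$ unchanged, and for the largest admissible $\gamma$ one of the two coefficients vanishes.

After finitely many such operations, either all $\alpha_i$ or all $\beta_j$ vanish. All the added points lie in $A\cap B\cap U$, so the assertion follows. ∎

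**Theorem 2.3.2.** *In Theorem A, condition 1) implies condition 2).*

**Proof.** Only local convexity needs proof. After a translation, we check it at $0\in K$. Let $V$ be a neighbourhood of $0$. By uniform continuity, $[0,1]$ can be divided into consecutive closed intervals whose images $A_1,\dots,A_N$ satisfy $A_i-A_i\subset V$. Choose a neighbourhood $U$ of $0$ which misses every $A_i$ not containing $0$.

All the sets $A_1\cup\dots\cup A_i$ are convex. Applying Lemma 2.3.1 $N-1$ times gives a neighbourhood $U'$ of $0$ with
$$\operatorname{conv}(K\cap U')\subset\bigcup_i\operatorname{conv}(A_i\cap U)\subset\bigcup_{A_i\ni0}A_i\subset V.$$
The set on the left is a convex neighbourhood of $0$ in $K$. ∎

# 3. The main construction

Fix a non-empty compact convex set $K\subset H$.

## 3.1. The idea of ordered walls

A *wall* is a family of closed convex subsets of $H$ which is linearly ordered by inclusion and contains $H$. Its members are its *positions*. Given a finite ordered list of walls, a *state* is a choice of positions $(W_1,\dots,W_m)$, one for each wall. The *body* of the state is $K\cap W_1\cap\dots\cap W_m$.

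**Definition 3.1.1.** A *move* changes one position $W_j$ to another position $W_j'$ of the same wall. Its *trace* is
$$K\cap W_1\cap\dots\cap W_{j-1}\cap(W_j\triangle W_j').$$
The move is *legal* if its trace lies in $W_i$ for every $i>j$. It is *idle* if its trace is empty. A *plan* is a finite sequence of successive legal moves, starting from a state with empty body.

Idle moves are always legal. The bodies before and after a legal move are nested, and they differ exactly by its trace. We call the larger body the *piece* of the move. Since a plan starts from the empty body, its pieces and its traces have the same union. The plan is *complete* if this union is $K$.

**Theorem 3.1.2.** *The pieces of the non-idle moves of a plan form a population.*

**Proof.** Idle moves do not change the body. It is therefore enough to show that the bodies of any string of consecutive states have convex union. Let $W_j^*$ be the largest position of the $j$-th wall in the string. We claim that the union equals $K\cap\bigcap_jW_j^*$. One inclusion is clear.

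Let $x\in K$ belong to none of the bodies. Then $x$ belongs to no trace of a move in the string. For each state, consider the least $j$ with $x\notin W_j$. A move can change this index only if its trace contains $x$. Hence $j$ is the same throughout the string, and $x\notin W_j^*$. ∎

To *subdivide* a move is to replace it by a monotone string of moves of the same wall, with the same initial and final positions. The fragments are legal, and their traces partition the original trace.

A *refinement* of a plan is a plan obtained by subdividing non-idle moves, appending new walls at the end of the list, and inserting moves of the new walls. The following facts are immediate from the definitions.

**Remark 3.1.3.**

a) New walls do not affect the traces of old walls. Thus idle moves stay idle, and a refinement of a complete plan is complete.

b) The trace and the piece of a move of a new wall lie in the current body of the old walls.

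c) Legality requires only two checks. The trace of each old fragment must lie in the positions of all new walls. The trace of each move of a new wall must lie in the positions of all later new walls.

d) The non-idle moves of a refinement form consecutive non-empty *blocks*, one for each old non-idle move, whose pieces lie in the piece of that move. The moves inserted between two successive old non-idle moves may be assigned to either of the two blocks.

In particular, successive refinements of a complete plan give populations with union $K$ which satisfy condition 1) of Theorem 2.2.1.

## 3.2. Flat walls and windows

Let $\nu$ be a unit vector, and put $z=\langle x,\nu\rangle$. A wall is *flat on $S$ in direction $\nu$* if it has increasing positions $U_m$, $m\in\mathbb Z$, with
$$S\cap\{z\le m-\tfrac12\}\subset U_m\subset\{z\le m\}.\tag{3.2.1}$$
A wall is *fine* if every move between positions other than $H$ can be subdivided so that the differences of consecutive positions have arbitrarily small diameter.

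**Lemma 3.2.1.** *For every compact convex $S\subset H$ and every unit vector $\nu$, there is a fine wall which is flat on $S$ in direction $\nu$.*

**Proof.** Write $x=a+Ty+z\nu$, with $a\in\nu^\perp$ fixed and $y\in\nu^\perp$. Choose $T\ge1$ and a compact convex subset $Y$ of the unit ball of $\nu^\perp$ such that $y\in Y$ on $S$. For a smooth function $g$ on $\nu^\perp$, put
$$[g]=\sup_Y\max(\|\nabla g\|,\|D^2g\|).$$

For $k\ge1$ choose finitely many smooth functions $\psi_{k,1},\dots,\psi_{k,J_k}\ge0$ with sum $1$ on $Y$, whose supports have diameter at most $\varepsilon_k$, where $\varepsilon_k\to0$. For example, take smooth radial bumps $0\le\chi_j\le1$ equal to $1$ on small balls covering $Y$, and use $\chi_j\prod_{i<j}(1-\chi_i)$. Put $\Psi_{k,j}=\psi_{k,1}+\dots+\psi_{k,j}$.

We define finite sequences $\mathcal G_k$ of smooth functions, each sequence non-decreasing at every point of $Y$. Let $\mathcal G_0=(0,1)$. To obtain $\mathcal G_k$, insert between consecutive terms $g,g'$ of $\mathcal G_{k-1}$ the functions
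$$g+(g'-g)\frac{i+\Psi_{k,j}}{M_k},\qquad 0\le i<M_k,\quad1\le j\le J_k,$$
in lexicographic order. The last of them equals $g'$ on $Y$ and is omitted. The integer $M_k\ge2$ is chosen so large that
$$[(g'-g)\Psi_{k,j}]\le2^{-k}M_k\tag{3.2.2}$$
for all these $g,g',j$.

An inserted function differs from a convex combination of $g$ and $g'$ by a function of seminorm at most $2^{-k}$. Hence $[g]\le1$ for every term of every $\mathcal G_k$. On $Y$, the difference of consecutive terms of $\mathcal G_k$ has the form
$$\frac{\psi_{1,j_1}\cdots\psi_{k,j_k}}{M_1\cdots M_k}.\tag{3.2.3}$$

The functions $g(y)-\frac12\|y\|^2$ are concave and $2$-Lipschitz on $Y$. So the sets
$$W(m,g)=\{x:\ y\in Y,\ z\le m+g(y)-\tfrac12\|y\|^2\},\qquad m\in\mathbb Z,\quad g\in\textstyle\bigcup_k\mathcal G_k,$$
together with $H$, form a wall. The positions $U_m=W(m,0)=W(m-1,1)$ satisfy (3.2.1). For consecutive $g,g'\in\mathcal G_k$, formula (3.2.3) gives
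$$\operatorname{diam}\bigl(W(m,g')\setminus W(m,g)\bigr)\le(T+2)\varepsilon_k+(M_1\cdots M_k)^{-1}.\tag{3.2.4}$$
Thus the wall is fine. ∎

A *window on $S$ in direction $\nu$* is a pair of walls which are flat on $S$ in directions $\nu$ and $-\nu$. We denote the integer positions of the first by $U_m$, and index those of the second so that
$$S\cap\{z\ge m+\tfrac12\}\subset D_m\subset\{z\ge m\}.$$
The window *stands at $m$* when its positions are $U_{m+5}$ and $D_{m-5}$. Both then contain $S\cap\{|z-m|\le4\}$.

To *shift* the window to $m+1$, move $U_{m+5}$ to $U_{m+6}$, and then $D_{m-5}$ to $D_{m-4}$. To shift back, undo these moves. The points of $S$ swept by either wall lie in the position of the other. Therefore shifts are legal, in either order of the two walls in the list, whenever the old body lies in $S$ and all other new walls are at $H$. The pieces of a shift lie in $\{m-5\le z\le m+6\}$.

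## 3.3. Filling compact convex sets and the whole space

**Proof of Theorem A.** The implication 1)$\Rightarrow$2) is Theorem 2.3.2.

Assume 2). By Theorem 1.2.1, continuous affine functions separate the points of $K$. Since $K$ is compact and metrizable, countably many of them suffice. Scale the $i$-th one to have absolute value at most $2^{-i}$. Together they define an affine embedding in $\ell^2$, which gives 3).

To prove 3)$\Rightarrow$1), let $K\subset\ell^2$. We use only fine walls, and never the position $H$. Begin with one wall, flat on $K$, and one move from a position missing $K$ to a position containing $K$. This is a complete plan.

Given such a plan, a unit vector $\nu$ and $\varepsilon>0$, take $\varepsilon$ as the unit of length. Subdivide the moves so that all traces have diameter at most $1$, and append a window on $K$ in direction $\nu$. Before each non-idle fragment, shift the window until both its positions contain the trace. By Remark 3.1.3 c), this is a refinement. In the original units, all its pieces have width at most $11\varepsilon$ in direction $\nu$.

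Repeat this with $\varepsilon\to0$, letting $\nu$ run through the standard basis so that each vector occurs infinitely often. The widths of the pieces in each coordinate tend to $0$ uniformly. The tails $\sum_{i>N}x_i^2$ tend to $0$ uniformly on the compact set $K$, so the diameters of the pieces also tend to $0$ uniformly. Theorems 3.1.2 and 2.2.1 give 1).

The final assertion is Lemma 2.1.3. ∎

**Proof of Theorem C.** By Corollary 2.1.2, it is enough to fill $\mathbb R^n$. Let $f$ be a convex Peano curve on $[0,1]$ filling a closed ball in $\mathbb R^{n+1}$. For $x$ in the ball, let $t_x$ be the time of the first visit to $x$, and put $K_x=f([0,t_x])$.

For $v\ne0$, let $E_v$ be the set of those $x$ for which $K_x\cap(x+\mathbb Rv)=\{x\}$. This set is Borel, because its complement in the ball is described by the condition
$$x\in\bigl(f([0,q])+\mathbb Rv\bigr)\setminus f([0,q])\quad\text{for some rational }q\in[0,1].$$
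It meets each line parallel to $v$ at most once, so it has measure zero. Choose $x$ in the ball outside $E_v$ for all rational $v\neq0$, and translate so that $x=0$.

The convex set $f([0,t_0))=K_0\setminus\{0\}$ misses $0$. It therefore lies in a half-space $\{\lambda\ge0\}$, where $\lambda\ne0$ is linear. By the choice of $x$, it contains a positive multiple of every rational $v$ with $\lambda(v)>0$. By convexity, the same holds for every $v$ with $\lambda(v)>0$.

Choose coordinates with $\lambda=x_{n+1}$, and let $L$ be the closed unit ball centred at $e_{n+1}$. Corollary 2.1.2 gives a convex Peano curve $g$ on $[0,t_0)$ filling $(K_0\cap L)\setminus\{0\}$. This set lies in $\{x_{n+1}>0\}$ and meets every ray from $0$ into that half-space. The projection
$$\pi(x)=(x_1,\dots,x_n)/x_{n+1}$$
is continuous there and maps segments onto segments or points. Hence $\pi\circ g$ is a convex Peano curve filling $\mathbb R^n$. Finally, reparametrize $[0,t_0)$ by $[0,\infty)$. ∎

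# 4. Hölder exponents

From now on $H=\mathbb R^n$, $n\ge2$.

## 4.1. Cells and the reduction theorem

Fix an integer $b\ge2$ and a number $\theta>2$, to be specified in Lemma 4.1.2. All *sizes* below are integer powers of $b$.

**Definition 4.1.1.** A pair $W\subset W'$ of positions of a wall is a *cell of size $L$* if it comes with an infinite sequence of successive finite subdivisions into pairs, called generations, with the following properties. The pair itself is generation $0$.

1) The difference of each pair of generation $k$ has diameter at most $Lb^{-k}$.
2) For each pair of generation $k-1$, a set of diameter at most $Lb^{-k}$ meets the differences of at most $b^\theta$ of its children.

A descendant of generation $k$ is a cell of size $\rho=Lb^{-k}$. By induction,
$$\text{a set of diameter}\le\rho\text{ meets the differences of at most }(L/\rho)^\theta\text{ descendants of size }\rho.\tag{4.1.1}$$

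**Lemma 4.1.2.** *One can choose $\theta=\theta(n,b)>2$, with $\theta\to2$ as $b\to\infty$, so that the following holds. For every cylinder of radius $T_0\ge1$ and direction $\nu$, there is a wall, flat on the cylinder in direction $\nu$, whose pairs $(U_m,U_{m+1})$ are cells of a size $L\in[T_0,7b\sqrt n\,T_0]$.*

**Proof.** Let $L$ be the least power of $b$ with $L\ge7\sqrt n\,T_0$. We use the construction of Lemma 3.2.1, with $a$ on the axis of the cylinder, $T=L/(7\sqrt n)$, and $Y$ the unit ball of $\nu^\perp\cong\mathbb R^{n-1}$.

Fix a smooth $\psi\ge0$, supported in $[-1,1]^{n-1}$, whose integer translates have sum $1$. As the $\psi_{k,j}$, take those functions $\psi(b^ky-l)$, $l\in\mathbb Z^{n-1}$, whose supports meet $Y$. We may take $\varepsilon_k=2\sqrt n\,b^{-k}$.

The functions $\psi_{k,j}$ and $\Psi_{k,j}$ have values in $[0,1]$. Their first and second derivatives are $O(b^k)$ and $O(b^{2k})$, with constants depending only on $n$. Since $\sum_{i\le k}b^i\le2b^k$, the product rule gives
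$$[\psi_{1,j_1}\cdots\psi_{k-1,j_{k-1}}\Psi_{k,j}]\le Ab^{2k}$$
for an integer $A=A(n)\ge1$. By (3.2.3), condition (3.2.2) holds with $M_k=2Ab^2$ for all $k$.

The generations are given by the sequences $\mathcal G_k$. Property 1) follows from (3.2.4) for $k\ge1$, and from the bound $2T+2\le L$ for $k=0$. The $y$-projection of a set of diameter at most $Lb^{-k}$ has diameter at most $7\sqrt n\,b^{-k}$. It therefore meets at most $A'=A'(n)$ supports of level $k$. Thus 2) holds with $b^\theta=2AA'b^2$. ∎

All walls in this chapter are supplied by Lemma 4.1.2. Put
$$p_d=2d-1+\theta\quad(0\le d\le n),\qquad \tau_n=1,\qquad\tau_{d-1}=3\tau_d+20.$$

**Definition 4.1.3.** A plan has *type $(d,c)$* if every non-idle move satisfies the following conditions:

- it crosses a cell of some size $L\ge1$, in either direction (we call $L$ the size of the move);
- its piece has diameter at most $cL$;
- its piece lies within distance $\tau_d$ of a $d$-dimensional affine subspace.

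**Theorem 4.1.4.** *Let $1\le d\le n$. A plan of type $(d,c)$ has a refinement of type $(d-1,c')$ such that the sizes $L_i$ in the block of a move of size $L$ satisfy*
$$\sum_iL_i^{p_{d-1}}\le CL^{p_d}.$$
*If $d=1$, then also $L_i\le C$. The constants $c'$ and $C$ depend only on $n,b,c$.*

We first deduce the existence of Hölder curves from this theorem.

**Proof of Theorem B a).** Let $\Lambda>1$ be a power of $b$. Consider a complete plan of type $(n,2\tau_0)$ in which all sizes equal $\Lambda$. Such a plan exists for a dilate of $K$. Indeed, normalize $\operatorname{diam}K\le1$, pass one flat wall across $K$ through its integer positions, and dilate by a suitable power of $b$.

Apply Theorem 4.1.4 for $d=n,n-1,\dots,1$. Each original move is replaced by at most $C\Lambda^{p_n}$ non-idle moves of bounded size, whose pieces have diameter at most $2\tau_0$. Subdivide them into cells of size $1$. By (4.1.1), this multiplies the number of non-idle moves by a bounded factor. The resulting blocks have at most $M=C_1\Lambda^{p_n}$ terms, where $C_1\ge1$ depends only on $n$ and $b$.

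After dilation by $\Lambda$, we again have a complete plan of type $(n,2\tau_0)$ with all sizes $\Lambda$. We can therefore iterate. In the original units, the pieces after $k$ rounds have diameter $O(\Lambda^{-k})$. Theorems 3.1.2 and 2.2.1 give a convex Peano curve with Hölder exponent
$$\frac{\log\Lambda}{\log C_1+(2n-1+\theta)\log\Lambda}.$$
This exceeds $\alpha$ if first $b$ and then $\Lambda$ are large enough. Lemma 2.1.3 gives the assertion about interiors. ∎

## 4.2. Proof of the reduction theorem

Below, $C$ denotes constants depending only on $n,b,c$. Put
$$c_1=\max\{c,\ b(6\sqrt n+2\tau_d)\},\qquad \hat\rho=\begin{cases}\rho&\text{if }d\ge2,\\1&\text{if }d=1.\end{cases}$$
We refine twice. The first refinement arranges all non-idle moves in runs with thin, parallel traces. The second follows these runs with windows.

### A. Enclosing the cells in boxes

Consider a non-idle move of size $L$. Its piece $\Pi$ lies within distance $\tau_d$ of a $d$-plane $P$. Let $e_1,\dots,e_d$ be orthonormal vectors parallel to $P$. Note that, for $\rho\ge1$, a subset of $\Pi$ of diameter at most $c_1\rho$ lies in a cylinder of radius $c_1\hat\rho$ in each direction $\pm e_i$. For $d=1$, the axis is $P$.

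We describe recursively how to cross a descendant cell $\Delta$ of size $\rho\ge1$. Let $R$ be the intersection of $\Pi$ with the current positions of the new walls. We maintain two conditions: $R$ contains the trace of $\Delta$, and $\operatorname{diam}R\le c_1\rho$. Initially $\Delta$ is the whole cell and $R=\Pi$. New walls are listed in order of creation and stay at $H$ when not in use.

If the trace of $\Delta$ is empty, cross $\Delta$ by one idle move. Otherwise choose $x_0$ in the trace and proceed as follows.

1) For each $\nu\in\{\pm e_1,\dots,\pm e_d\}$ in turn, create a wall for a cylinder of radius $c_1\hat\rho$ and direction $\nu$ containing $R$. Move it from $H$ to an integer position containing $R$; this move is idle. Then lower it one integer at a time to $U_m$, where $m=\lceil\langle x_0,\nu\rangle+\rho+1\rceil$. The starting position can be chosen so that this takes at most $C\rho$ moves.
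2) If $\rho=1$, cross $\Delta$ in one move. Otherwise apply the procedure to its children, in the order of crossing.
3) Undo the moves of 1) in reverse order.

The positions reached in 1) contain the trace of $\Delta$, since it has diameter at most $\rho$. Their intersection with $R$ has diameter at most $(6\sqrt n+2\tau_d)\rho\le c_1\rho/b$. So the two conditions pass to the children.

Whenever a new wall moves, all later walls are at $H$. Whenever the old wall moves, its trace lies in the positions of all new walls. We have therefore obtained a refinement.

A *run of scale $\rho$* is the lowering or raising of one wall for a cell of size $\rho$, or, for $\rho=1$, the single move in 2). We disregard runs in which all moves are idle. Each run has a set $R\subset\Pi$ and a unit vector $\nu$ parallel to $P$ with these properties:

- $R$ contains all pieces of the run, has diameter at most $c_1\rho$, and lies in a cylinder of radius $c_1\hat\rho$ and direction $\nu$;
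- the run has at most $C\rho$ non-idle moves, of sizes between $\hat\rho$ and $C\hat\rho$;
- their traces lie in strips $\{|\langle x,\nu\rangle-m|\le2\}$, where the integer $m$ varies monotonically.

The set $\Pi$ is covered by $C(L/\rho)^d$ sets of diameter $\rho$. By (4.1.1), the original move therefore produces at most
$$C(L/\rho)^{d+\theta}\quad\text{runs of scale }\rho.\tag{4.2.1}$$

We perform this construction for every non-idle move, and from now on regard all its walls as old.

### B. Turning a window

**Lemma 4.2.1.** *Let $r,T\ge1$, and let the old walls be fixed in a state with body $F$, where $\operatorname{diam}F\le r$. Consider two windows on $F$, in directions $\nu,\nu'$ with $\langle\nu,\nu'\rangle\ge0$. Suppose that $F$ lies in a cylinder of radius $T$ in each of these directions. Let $m,m'$ be integers which, if $F\neq\emptyset$, are within distance $r$ of $\langle F,\nu\rangle$ and $\langle F,\nu'\rangle$ respectively.*

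*Suppose that the first window stands at $m$ and all other new walls are at $H$. Then legal moves lead to the state in which the second window stands at $m'$ and all other new walls are at $H$. They can be chosen so that:*

1) *the auxiliary windows used are built on cylinders of radius $4T$ containing $F$, with directions on the shortest arc from $\nu$ to $\nu'$;*
2) *at most $CrT$ moves are non-idle;*
3) *each non-idle move joins neighbouring integer positions of a wall, and its piece lies in a strip of width $20$ perpendicular to the direction of that wall.*

**Proof.** If $F=\emptyset$, all moves of new walls are idle. Assume $F\ne\emptyset$.

**Step I.** Put $z=\langle x,\nu\rangle$ and $z'=\langle x,\nu'\rangle$. Suppose first that $|z-z'-q|\le2$ on $F$ for some integer $q$. Denote the windows by $(U,D)$ and $(U',D')$.

Shift the first window to $k_0=\lfloor\min_Fz\rfloor$. Both $D_{k_0-5}$ and $D'_{k_0-q-5}$ contain $F$. So we can send $D$ to $H$ and bring $D'$ to $D'_{k_0-q-5}$ by idle moves.

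Now shift the mixed pair $(U_{k+5},D'_{k-q-5})$ from $k=k_0$ to $k_1=\lceil\max_Fz\rceil$. In the shift from $k$ to $k+1$, the points of $F$ swept by $U$ have $z>k+4$, hence $z'>k-q+2$. Those swept by $D'$ have $z'<k-q-3$, hence $z<k-1$. In both cases they lie in the position of the other wall, so the moves are legal. On their pieces,
$$k-7\le z\le k+6,\qquad k-q-5\le z'\le k-q+8.$$

At the end, both $U_{k_1+5}$ and $U'_{k_1-q+5}$ contain $F$. Exchange $U$ for $U'$ by idle moves, and shift the second window to $m'$. Altogether we have used at most $Cr$ moves.

**Step II.** In general, parametrize the shortest arc from $\nu$ to $\nu'$ by arc length, as $\mu(\varphi)$. Each $\mu(\varphi)$ equals $a\nu+a'\nu'$ with $a,a'\in[0,1]$. For $v\in F-F$, it follows that
$$\operatorname{dist}(v,\mathbb R\mu)=\|v\wedge\mu\|\le\|v\wedge\nu\|+\|v\wedge\nu'\|\le4T.$$
Thus $F$ lies in a cylinder of radius $4T$ and direction $\mu$. Since $d\mu/d\varphi$ is a unit vector perpendicular to $\mu$, we also have $\bigl|\frac d{d\varphi}\langle v,\mu\rangle\bigr|\le4T$.

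Divide the arc into at most $8T$ arcs of length at most $1/(4T)$, and take an auxiliary window at each interior division point. For neighbouring directions, the difference of the two linear functionals oscillates by at most $1$ on $F$. Apply Step I to each neighbouring pair. ∎

### C. Following the runs and counting the moves

Give each run a new window, built on its cylinder of radius $c_1\hat\rho$. During the run, all other new walls are at $H$. Before a non-idle move with trace in $\{|\langle x,\nu\rangle-m|\le2\}$, shift the window to $m$. Since $m$ varies monotonically, the whole run needs at most $C\rho$ shifts.

Between the last non-idle move of one run and the first non-idle move of the next, the old body $F$ is constant. It lies in the sets $R$ of both runs. Let $\rho$ be the larger of their scales. We change windows by Lemma 4.2.1, with
$$r=c_1\rho+2,\qquad T=c_1\hat\rho.$$
We can arrange $\langle\nu,\nu'\rangle\ge0$, because reversing the direction of a window only renames its walls. Before the first run the body is empty, so the first window is placed by idle moves. By Remark 3.1.3 c), the result is a refinement.

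*The refinement has type $(d-1,c')$.* Each non-idle move crosses a cell of some size $L'\ge1$. For some unit vector $\mu$, its piece lies both in a strip $\{|\langle x,\mu\rangle-s|\le10\}$ and in a cylinder of direction $\mu$ and radius at most $c_1L'$. Hence its diameter is at most $(2c_1+20)L'$.

The line $\mathbb R\mu$ makes an angle of at most $\pi/4$ with the direction of the current run or, during a turn, with that of one of the two adjacent runs. Let $P$ be the plane of that run. The piece lies within $\tau_d$ of $P$, and the component of $\mu$ parallel to $P$ has length at least $\frac12$. So the piece lies within distance
$$\tau_d+2(10+\tau_d)=\tau_{d-1}$$
of the $(d-1)$-plane $P\cap\{\langle x,\mu\rangle=s\}$.

*The count.* Assign each turn to the adjacent run of larger scale, breaking ties arbitrarily. Remark 3.1.3 d) permits this. Each run receives at most two turns. A run of scale $\rho$ thus accounts for at most $C\rho\hat\rho$ non-idle moves, each of size at most $C\hat\rho$. By (4.2.1),
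$$\sum_iL_i^{p_{d-1}}\le C\sum_{\rho=1,b,\dots,L}(L/\rho)^{d+\theta}\,\rho\,\hat\rho^{\,1+p_{d-1}}.$$

For $d\ge2$, the summand is $(L/\rho)^{d+\theta}\rho^{p_d}$. Since $p_d-(d+\theta)=d-1>0$, the sum is at most $CL^{p_d}$. For $d=1$, the summand is $L^{p_1}\rho^{-\theta}$, so the sum is at most $CL^{p_1}$; in this case all sizes are bounded by $C$. This proves Theorem 4.1.4. ∎

## 4.3. An upper bound for the exponent

**Proof of Theorem B b).** Here constants may depend on $f$, but not on $N$. Put $K_i=f([0,i/N])$, and let $\delta=CN^{-\alpha}$ bound the diameters of the sets $f([\frac{i-1}N,\frac iN])$. Let
$$h_i=\max_{x\in K_i}\operatorname{dist}(x,K_{i-1})\le\delta.$$
We disregard the indices with $h_i=0$. For the others, let the maximum be attained at $w_i$. Then $K_i\setminus K_{i-1}$ lies in the closed ball $B(w_i,\delta)$.

**Step I. Growth of the support function.** Let $\nu$ be the unit vector pointing to $w_i$ from its nearest point in $K_{i-1}$. For $x\in K_{i-1}$ we have $D:=\langle w_i-x,\nu\rangle\ge h_i$. The points $w_i+s(x-w_i)$ with $0\le s<h_i/D$ lie in $K_i\setminus K_{i-1}$. Hence $\|w_i-x\|\le D\delta/h_i$.

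For every unit vector $u$ with $\|u-\nu\|\le h_i/(2\delta)$, it follows that
$$\langle w_i-x,u\rangle\ge D/2\ge h_i/2.$$
So, from $K_{i-1}$ to $K_i$, the integral of the support function over the sphere increases by at least a constant times $h_i(h_i/\delta)^{n-1}$. The total increase is bounded, and therefore
$$\sum_ih_i^n\le C\delta^{n-1}.\tag{4.3.1}$$

**Step II. Growth of the volume.** For $s>0$, the set $\{\operatorname{dist}(\cdot,K_{i-1})=s\}$ is the boundary of a convex body. By monotonicity of the surface area of convex bodies, its part in $B(w_i,\delta)$ has area at most $C\delta^{n-1}$. The coarea formula gives
$$\operatorname{vol}(K_i\setminus K_{i-1})\le C\delta^{n-1}h_i.$$
By Hölder's inequality and (4.3.1),
$$0<\operatorname{vol}K\le C\delta^{n-1}N^{1-1/n}\Bigl(\sum_ih_i^n\Bigr)^{1/n}\le C\bigl(N\delta^{n+1}\bigr)^{1-1/n}.$$
If $\alpha>\frac1{n+1}$, the right-hand side tends to $0$ as $N\to\infty$, a contradiction. ∎
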